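\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\NB}{\cN_{\mathrm{B}}}
\newcommand{\NHI}{\cN_{\mathrm{HI}}}
\newcommand{\Nst}{\cN_{\mathrm{st}}}
\newcommand{\Nsur}{\cN_{\mathrm{sur}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Smoothing without creating horizons]{Smoothing the Bartnik boundary conditions without creating horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jauregui proved that a Bartnik extension with a corner can be approximated by smooth extensions of the same region. He deduced that the three usual boundary conditions give the same Bartnik mass under two outward-minimizing conditions. The question was left open for the no-horizon conditions, including Bartnik's original one, because these are not preserved by $C^0$-small perturbations. We show that the smoothing can be done without creating horizons, and with no sign assumption on the mean curvature of the boundary. We also show that an outermost horizon, even a degenerate one, can be removed without changing the metric outside an arbitrarily small neighborhood of it. It follows that the three boundary conditions agree for Bartnik's mass, and that this mass equals its modification by Huisken and Ilmanen, as they conjectured. For regions with mean-convex boundary, the twelve masses obtained from three boundary conditions and four no-horizon conditions reduce to two.
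\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to reconcile the no-horizon versions of Bartnik's quasi-local mass. Bartnik \cite{Ba} assigns a mass to a compact Riemannian 3-manifold by minimizing the ADM mass over the asymptotically flat (AF) manifolds of nonnegative scalar curvature that contain it and have no horizon. Later authors have varied both the way the extension is attached and the meaning of ``no horizon.'' Jauregui \cite{Jau} catalogued these variants and asked which of them agree. We begin with the definitions, in nearly his terminology.

\begin{definition}
A \emph{region} is a smooth, compact, connected, orientable Riemannian 3-manifold $(\Omega,g_-)$ with scalar curvature $R\ge0$ and connected, nonempty boundary $\Sigma$. It is \emph{extendable} if it embeds isometrically in the interior of some 3-manifold with $R\geq 0$. It is \emph{allowable} if the outward mean curvature $H_-$ of $\Sigma$ is positive.
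\end{definition}

\begin{definition}
An \emph{extension} of $\Omega$ is a smooth AF 3-manifold $(M,g_+)$ with $R\ge 0$ whose boundary is identified isometrically with $\Sigma$. We give $N=M\cup\Omega$ the smooth structure defined by Fermi coordinates along $\Sigma$, and write $G$ for the Lipschitz metric formed by $g_\pm$. Let $H_+$ be the $g_+$-mean curvature of $\Sigma$ in the direction pointing into $M$. The extension is
\begin{itemize}
\item \emph{Type 1} if $G$ is smooth,
\item \emph{Type 2} if $H_-=H_+$,
\item \emph{Type 3} if $H_-\ge H_+$.
\end{itemize}
\end{definition}

Only an extendable region can have a Type 1 extension. Given a non-degeneracy condition $\cN$, let $m_B^{(i)}(\Omega;\cN)$ be the infimum of the ADM masses of the Type $i$ extensions that satisfy $\cN$, with $\inf\emptyset=+\infty$. The three classes are nested, so
\begin{equation}\label{eqn_trivial}
m_B^{(3)}(\Omega;\cN)\le m_B^{(2)}(\Omega;\cN)\le m_B^{(1)}(\Omega;\cN).
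\end{equation}
Bartnik's definition uses Type 1. Static minimizers and most explicit constructions are only Type 2 or 3, so one wants equality in \eqref{eqn_trivial}.

\medskip
\paragraph{\emph{No-horizon conditions:}}
Unless stated otherwise, minimal surfaces are closed, immersed, and possibly disconnected. Since $G$ need not be smooth, we must say what a horizon meeting $\Sigma$ is.

\begin{definition}
A \emph{horizon} in $(N,G)$ is a closed $C^1$ immersed surface, locally a graph of class $W^{2,q}$ for all $q<\infty$, whose mean curvature vanishes almost everywhere. At points of $\Sigma$ we ask only that it vanish for one of $g_+$ and $g_-$.
\end{definition}

If $G$ is smooth, horizons are exactly the smooth minimal surfaces. We consider the following conditions, which correspond to items (i)--(iv) of \cite[Section 5]{Jau}.
\begin{itemize}
\item[$\NB$:] $N$ contains no horizon (Bartnik \cite{Ba}).
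\item[$\NHI$:] $M$ is allowed an additional compact minimal boundary $\partial_0M$, and every horizon in $N$ lies in $\partial_0M$ (Huisken and Ilmanen \cite{HI}).
\item[$\Nst$:] $M$ contains no embedded stable minimal 2-sphere.
\item[$\Nsur$:] $M$ contains no minimal surface that \emph{surrounds} $\Sigma$, that is, meets every path from $\Sigma$ to infinity (as in \cite{AJ}).
\end{itemize}
We take $\partial_0M=\emptyset$ except in connection with $\NHI$.

The second fundamental forms of $\Sigma$ for $g_+$ and $g_-$ usually differ, so a smoothing of $G$ cannot be $C^1$-small. On the other hand, a $C^0$-small change of metric can create minimal surfaces. This is the obstacle identified in \cite{Jau}, and our main result overcomes it.

\begin{thm}\label{thm_main}
Let $(M,g_+)$ be a Type 3 extension of an extendable region $\Omega$. For every $\epsilon>0$ and every neighborhood $W$ of $\Sigma$ in $M$, there is a Type 1 extension $(M,\hat g)$ of $\Omega$ such that
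\begin{enumerate}
\item[(i)] $\|\hat g-g_+\|_{C^0(M)}<\epsilon$, and $\hat g$ is bounded in $C^1(M)$ independently of $\epsilon$ and $W$,
\item[(ii)] $\|\hat g-g_+\|_{C^2_{-1}(M\setminus W)}<\epsilon$,
\item[(iii)] $|m_{ADM}(\hat g)-m_{ADM}(g_+)|<\epsilon$, and
\item[(iv)] if $g_+$ satisfies $\NB$ then so does $\hat g$, and likewise for $\Nsur$.
\end{enumerate}
\end{thm}

Jauregui's main theorem \cite[Theorem 3]{Jau} gives the $\epsilon$-estimates in (i)--(iii) when $H_->0$. The essential addition here is (iv). Our second result removes horizons that are already present. An \emph{exterior region} is a smooth AF manifold whose boundary is empty or minimal and which contains no other minimal surface.

\begin{thm}\label{thm_remove}
Let $(N,g)$ be an exterior region with $R\ge0$, and let $O$ be any neighborhood of $\partial N$. Then $(N\setminus O,g)$ embeds isometrically in an AF manifold that is diffeomorphic to $\R^3$, has $R\ge0$, has the same ADM mass, and contains no minimal surface.
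\end{thm}

From these two theorems and a further surgery argument we obtain:

\begin{thm}\label{thm_equal}
Let $\Omega$ be an extendable region.
\begin{enumerate}
\item[(a)] The six numbers $m_B^{(i)}(\Omega;\NB)$ and $m_B^{(i)}(\Omega;\NHI)$, $i=1,2,3$, are equal.
\item[(b)] The three numbers $m_B^{(i)}(\Omega;\Nsur)$ are equal.
\item[(c)] If $\Omega$ is allowable, each $m_B^{(i)}(\Omega;\Nst)$ equals the number in \textup{(b)}.
\end{enumerate}
\end{thm}

The equality $m_B^{(1)}(\Omega;\NB)=m_B^{(1)}(\Omega;\NHI)$ was conjectured by Huisken and Ilmanen \cite{HI}; see also \cite[Section 5(ii)]{Jau}. It follows from Theorem \ref{thm_remove} alone, which applies to any compact subset of the interior of an exterior region.

\begin{remark}
The values in (a) and (b) can differ. Take an AF manifold without boundary that has $R\geq0$ and contains a minimal surface, and let $\Omega$ be bounded by a large coordinate sphere. The first value is then infinite and the second is finite.

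Two variants in \cite{Jau} are not settled here. One is the non-strict outward-minimizing condition. The other forbids all minimal surfaces in $M$, including unstable ones. For the latter, Theorem \ref{thm_equal} shows only that all three masses lie between the values in (b) and (a).
\end{remark}

\medskip
\paragraph{\emph{Prior results:}}
Miao \cite{Mi1} smoothed corners in order to extend the positive mass theorem, but his smoothing changes $\Omega$. Jauregui kept $\Omega$ fixed by using a deformation of Brendle, Marques, and Neves \cite{BMN}. He proved equality in \eqref{eqn_trivial} for the strictly outward-minimizing condition and for a limit of almost outward-minimizing conditions \cite[Theorems 5 and 11]{Jau}. McCormick \cite{Mc1} independently obtained an equivalence for the outward-minimizing condition under a convexity hypothesis on the boundary data. His survey \cite{Mc2} describes both results. Anderson and Jauregui \cite{AJ} showed that $\Nsur$ is open in a weighted $C^2$ topology and that a Type 3 minimizer, if one exists, is Type 2. We know of no earlier proof of equality in \eqref{eqn_trivial} for a no-horizon condition and general regions.

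Several of our tools are borrowed. Lemma \ref{lemma_glue} is a variant of the deformations in \cite{BMN,BH}, and Lemma \ref{lemma_room} adapts the conformal perturbation of \cite{Mi2} and \cite[Lemma 10]{Jau}. The caps in section \ref{sec_remove} are made from the collars of Mantoulidis and Schoen \cite{MS}, and collars of this kind have been used for fill-ins before, for example in \cite{MM}. The new points in Theorem \ref{thm_remove} are that no minimal surface remains and that the horizon may be degenerate.

\section{Preliminaries}\label{sec_prelim}

An AF manifold is connected, orientable, and complete, with compact boundary and one end. The end has coordinates in which $\partial^k(g_{ij}-\delta_{ij})=O(r^{-p-k})$ for $k\le2$, where $\frac12<p<1$, and $R$ is integrable. We extend $r=|x|$ to a smooth positive function and set $\|f\|_{C^2_{-1}}=\sum_{k\le2}\sup r^{1+k}|\nabla^kf|$.

``Mean-convex'' means $H>0$. For some large $r_0$ the coordinate spheres with $r\ge r_0$ are mean-convex, so every minimal surface lies in $\{r<r_0\}$. The same $r_0$ serves for all metrics that are $C^2_{-1}$-close to $g$ on the end.

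By the Gauss equation, the linearization of the mean curvature of a two-sided surface under normal variations is
\begin{equation}\label{eqn_L}
L=-\Delta+K-\tfrac12\left(R+|A|^2+H^2\right),
\end{equation}
where $K$ is the Gauss curvature. A two-sided minimal surface is \emph{stable} if $\lambda_1(L)\ge0$.

We use the following facts from \cite[Lemma 4.1]{HI}, which need no curvature hypothesis. Let $N$ be a smooth AF manifold with empty or minimal boundary. Its \emph{exterior} $U$ is the unbounded component of the complement of the closure of the union of all minimal surfaces. The metric completion of $U$ is an exterior region. Every exterior region is diffeomorphic to $\R^3$ minus finitely many open balls with disjoint closures, and its boundary minimizes area in its homology class.

We write $\partial U$ for the boundary of the completion, regarded as a two-sided stable minimal surface in $N$. The minimizing property gives $|\partial U|\le|\{r=r_0\}|$. It also gives
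\begin{equation}\label{eqn_onesided}
|D|\le|\partial E\cap U|
\end{equation}
whenever $E$ is a bounded open set of finite perimeter adjoining a piece $D$ of $\partial U$ on the side of $U$.

Finally we recall a standard reduction to one variable (cf.\ \cite{Ga,Wh1}).

\begin{lemma}\label{lemma_reduce}
Let $S$ be a connected stable minimal surface for a smooth metric $g$, and let $\xi>0$ be the first eigenfunction of $L$, with $\int\xi^2=1$. For $g'$ near $g$ and $\tau$ near $0$, there is a unique small function $v$ with $\int v\xi=\tau$ whose normal graph $S_\tau$ has $g'$-mean curvature $h\xi$ for some constant $h=h(\tau,g')$. Both $v$ and $h$ depend smoothly on $(\tau,g')$, and at $(0,g)$ we have $\partial_\tau v=\xi$ and $\partial_\tau h=\lambda_1(L)$.

The $g'$-minimal graphs near $S$ are the $S_\tau$ with $h=0$. Such a graph has a nonzero Jacobi field exactly when $\partial_\tau h=0$.
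\end{lemma}

\begin{proof}
The second eigenvalue of $L$ is positive, so $L$ is invertible on $\xi^\perp$. Apply the implicit function theorem to the component of the mean curvature orthogonal to $\xi$.
\end{proof}

\section{A local gluing lemma}\label{sec_glue}

We need a smoothing whose first derivatives are known explicitly. For a metric $dt^2+\gamma_t$, the level sets of $t$ have mean curvature $\frac12\tr_\gamma\gamma'$ in the direction $\partial_t$, and
\begin{equation}\label{eqn_R}
R=2K(\gamma_t)-\tr_\gamma\gamma''+\tfrac34|\gamma'|^2-\tfrac14(\tr_\gamma\gamma')^2 .
\end{equation}

\begin{lemma}\label{lemma_glue}
Let $\Sigma$ be a closed surface, and let $g_a=dt^2+a_t$ and $g_b=dt^2+b_t$ be smooth metrics on $\Sigma\times[0,\delta]$ whose level sets have mean curvatures $H^a$ and $H^b$. Assume that $R(g_a)\ge0$, that $R(g_b)>0$, and that $a_0=b_0$ and $H^a>H^b$ at $t=0$. Then for small $\sigma>0$ there are smooth metrics $g_\sigma=dt^2+\gamma_t$ with the following properties as $\sigma\to0$.
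\begin{enumerate}
\item[(a)] $g_\sigma=g_b$ near $t=\delta$, and $g_\sigma-g_a$ vanishes to infinite order at $t=0$.
\item[(b)] $\gamma-b$ and its derivatives along $\Sigma$ are $O(\sigma)$, and $g_\sigma\to g_b$ smoothly on compact subsets of $\{t>0\}$.
\item[(c)] For a function $\psi_\sigma(t)$ with values in $[0,1]$,
\[
\gamma'=(1-\psi_\sigma)a'+\psi_\sigma b'+O(\sigma),
\]
and the level sets have mean curvature $(1-\psi_\sigma)H^a+\psi_\sigma H^b+O(\sigma)$.
\item[(d)] $R(g_\sigma)>0$ for $t>0$, and $R(g_\sigma)\ge\min\{R(g_a),R(g_b)\}-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b_t-a_t=tY_t$ with $Y$ smooth. At $t=0$ we have $-\tr Y=2(H^a-H^b)>0$.

Fix a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi(s)=e^{-1/s}$ near $0$, $\psi'>0$ on $(0,1)$, and $\psi=1$ on $[1,\infty)$. Let $c=\int_0^1(1-\psi)$, and let $\chi$ be a cutoff equal to $0$ on $[0,\delta/2]$ and to $1$ near $\delta$. For $\sigma<\delta/2$ put $\psi_\sigma(t)=\psi(t/\sigma)$ and
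\[
\varphi(t)=\int_0^t\psi_\sigma+c\sigma\chi(t),\qquad \gamma_t=a_t+\varphi Y_t=b_t+(\varphi-t)Y_t .
\]
On $[\sigma,\delta]$ we have $\varphi-t=c\sigma(\chi-1)$, so $\gamma-b=O(\sigma)$ in every $C^k$ norm there. On $[0,\sigma]$ we have $\varphi'=\psi_\sigma$, $0\le\varphi\le\sigma\psi_\sigma$, $\varphi''\ge0$, and $Y=b'-a'+O(\sigma)$. This proves (a)--(c), and also (d) for $t\ge\sigma$.

On $(0,\sigma)$, the only term of \eqref{eqn_R} containing $\varphi''$ is $-\varphi''\tr_\gamma Y$. We compare $\gamma$ first with $a$ and then with $b$. This gives constants $\kappa,C>0$, independent of $\sigma$, such that
\begin{align}
R(g_\sigma)&\ge R(g_a)+\kappa\varphi''-C\psi_\sigma,\label{eqn_Ra}\\
R(g_\sigma)&\ge R(g_b)-C(1-\psi_\sigma+\sigma).\label{eqn_Rb}
\end{align}
Let $\eta>0$ be small. On the set $\{\psi\le1-\eta\}$ we have $\psi'\ge c_\eta\psi$ for some $c_\eta>0$. Thus $\varphi''\ge c_\eta\psi_\sigma/\sigma$ where $\psi_\sigma\le1-\eta$, and there \eqref{eqn_Ra} gives $R(g_\sigma)>R(g_a)$ once $\sigma<\kappa c_\eta/C$. Where $\psi_\sigma\ge1-\eta$, \eqref{eqn_Rb} gives $R(g_\sigma)\ge R(g_b)-C(\eta+\sigma)>0$. Since $\eta$ is arbitrarily small, (d) follows.
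\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

The proof has three steps. We first perturb $g_+$ so that the strict inequalities required by Lemma \ref{lemma_glue} hold. That lemma then yields smooth metrics $G_n\to G$ with a common Lipschitz bound. Finally we show that the outermost minimal surfaces of $G_n$ converge to a horizon of $G$. The main difficulty is that the limit may coincide with $\Sigma$ on a set of positive area.

Up to the last subsection, $(M,g_+)$ is a Type 3 extension of an extendable region, and we allow an additional minimal boundary $\partial_0M$.

\subsection{Making the inequalities strict}

\begin{lemma}\label{lemma_room}
For small $s>0$ there are AF metrics $g'_s$ on $M$ such that
\begin{enumerate}
\item[(a)] as $s\to0$, $g_s'\to g_+$ in $C^2_{-1}$ and smoothly on compact sets, and the ADM masses converge,
\item[(b)] $R(g_s')\ge0$, with strict inequality on $\{r\le r_0\}$, and
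\item[(c)] $g_s'=g_+$ on $\Sigma$, the mean curvature of $\Sigma$ is less than $H_+$, and $\partial_0M$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g_+$. We will use a conformal factor whose limit at infinity is less than $1$, and we compensate for this in advance by a dilation. Let $\Phi_s$ be the flow of a vector field that is supported in the end and equals $x^i\partial_i$ for large $r$. Let $\zeta_0$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $\Lambda>r_0$, put $\zeta=\zeta_0(r/\Lambda)$ and
\[
g_s=\zeta\,\Phi_s^*g+(1-\zeta)e^{2s}g .
\]
Then $R(g_s)\ge0$ off the annulus $\{\Lambda\le r\le2\Lambda\}$. On the annulus, the function
\[
R(g_s)-\zeta R(\Phi_s^*g)-(1-\zeta)R(e^{2s}g)
\]
vanishes at $s=0$. Its $s$-derivative there is $DR_g(\zeta k)-\zeta DR_g(k)$, where $k_{ij}=x^l\partial_lg_{ij}$. This expression involves only $k$ and its first derivatives, and it is $O(\Lambda^{-2-p})$. Hence $R(g_s)\ge-C_0s\Lambda^{-2-p}$ for $0\le s\le s_0(\Lambda)$, with $C_0>0$ independent of $\Lambda$.

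Let $f=3C_0\Lambda^{-2-p}\zeta_0(r/2\Lambda)$, and let $\nu$ be the unit normal pointing into $M$. Solve
\[
\begin{cases}
-8\Delta_{g_s}w_s=sf&\text{on }M,\\
w_s=1&\text{on }\Sigma,\\
\partial_\nu w_s=0&\text{on }\partial_0M,\\
w_s\to e^{-s/2}&\text{at infinity,}
\end{cases}
\]
and set $g_s'=w_s^4g_s$. Note that $w_0=1$. For small $s$ we have $0<w_s\le2$, so $R(g_s')=w_s^{-5}(sf+w_sR(g_s))$ satisfies (b).

Next, $\partial_sw_s|_{s=0}=z-v/2$, where $\Delta v=0$ and $-8\Delta z=f$. Both $v$ and $z$ vanish on $\Sigma$ and satisfy the Neumann condition on $\partial_0M$, while $v\to1$ and $z\to0$ at infinity. The function $v$ does not depend on $\Lambda$, and $\partial_\nu v>0$ on $\Sigma$ by the Hopf lemma. As $\Lambda\to\infty$, $f\to0$ in the weighted H\"older space $C^{0,\alpha}_{-2-p/2}$, so $z\to0$ in $C^1$. Fix $\Lambda$ so large that $\partial_\nu(z-v/2)<0$ on $\Sigma$. The new mean curvature of $\Sigma$ is $H_++4\partial_\nu w_s$, so (c) holds for small $s$.

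For $r\ge4\Lambda$ we have $g_s'=(e^{s/2}w_s)^4g$. There the function $e^{s/2}w_s-1$ is $g$-harmonic, vanishes at infinity, and is $O(s)$ on $\{r=4\Lambda\}$. It is therefore $O(s)$ in $C^2_{-1}$, and (a) follows.
\end{proof}

\subsection{The approximating metrics}

\begin{prop}\label{prop_approx}
There are smooth AF metrics $G_n$ on $N$, with $R(G_n)\ge0$ and $G_n=g_-$ on $\Omega$, that have the following properties.
\begin{enumerate}
\item[(a)] $G_n\to G$ uniformly, smoothly on compact subsets of $N\setminus\Sigma$, and in $C^2_{-1}$ on the end. The ADM masses converge, and $\partial_0M$ is minimal.
\item[(b)] On a fixed Fermi collar $\Sigma\times[-\delta,\delta]$ of $G$, with $t\geq0$ in $M$, the metrics $G_n$ have the form $dt^2+\gamma_{n,t}$ and are bounded in $C^1$. The mean curvature $\theta_n$ of the level sets satisfies
\begin{equation}\label{eqn_theta}
H_+(x)-C|t|-o(1)\le\theta_n(x,t)\le H_-(x)+C|t|+o(1).
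\end{equation}
\item[(c)] $R(G_n)>0$ on $(M\setminus\Sigma)\cap\{r\le r_0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Omega$ is extendable, $g_-$ continues to a smooth metric $g_a=dt^2+a_t$ with $R\ge0$ on such a collar. Take $s_n\to0$ in Lemma \ref{lemma_room}. The normal exponential maps of $\Sigma$ for $g'_{s_n}$ converge smoothly to the one for $g_+$. We may therefore pull back by diffeomorphisms that fix $\Sigma$, are supported near it, and converge smoothly to the identity, so that $g'_{s_n}=dt^2+b_{n,t}$ on $\Sigma\times[0,\delta]$.

Apply Lemma \ref{lemma_glue} to $g_a$ and $g'_{s_n}$, with $\sigma_n\to0$ sufficiently fast. Inequality \eqref{eqn_theta} follows from part (c) of that lemma, because $H^a=H_-+O(t)$, $H^{b_n}=H_++O(t)+o(1)$, and $H_+\le H_-$. The other statements are immediate from the two lemmas.
\end{proof}

\subsection{Limits of outermost minimal surfaces}

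\begin{prop}\label{prop_limit}
Let $U_n$ be the exterior of $(N,G_n)$, and suppose that $\partial U_n\ne\emptyset$ along a subsequence. Then a further subsequence of $\partial U_n$ converges in $C^1$ to a horizon $S$ of $(N,G)$.

If also $U_n\cap\Omega=\emptyset$ along the subsequence, then $S$ is a smooth minimal surface in $(M,g_+)$ that surrounds $\Sigma$.
\end{prop}

\begin{proof}
The surfaces $\partial U_n$ are stable, lie in $\{r\le r_0\}$, and have bounded area. We apply Lemma \ref{lemma_compact} of the appendix, after extending the metrics smoothly across $\partial_0M$. A subsequence converges in $C^1$ to a closed immersed surface $S$. Locally $S$ is a $W^{2,q}$ graph, and it is smooth and minimal away from $\Sigma$. We may assume that the unit normals pointing into $U_n$ also converge.

The points at which $S$ meets $\Sigma$ transversally form a null set. Near a point of tangency, a sheet of $S$ is a graph $t=u(x)$ over a coordinate disc $D\subset\Sigma$. The corresponding sheets of $\partial U_n$ are graphs of functions $u_n$ that converge to $u$ in $C^1$ and weakly in $W^{2,q}$. Put $Z=\{u=0\}$. Almost everywhere on $Z$ we have $Du=0$ and $D^2u=0$, so there the $g_\pm$-mean curvature of the graph is $H_\pm$. We must show that $H_+$ or $H_-$ vanishes almost everywhere on $Z$.

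\medskip
\paragraph{Claim 1:} $H_+\le0\le H_-$ almost everywhere on $Z$.

Proof: The minimal surface equation for $u_n$ has the form
\[
a_n^{ij}\partial_i\partial_ju_n=\theta_n(x,u_n)+O(|Du_n|).
\]
Here $a_n^{ij}$ is the inverse of the induced metric, which converges uniformly. The error term is uniform in $n$ because $G_n$ is bounded in $C^1$. On $Z$, the left side tends weakly to $0$ and $Du_n\to0$ almost everywhere. Hence $\theta_n(x,u_n)\to0$ weakly in $L^2(Z)$. Since $u_n\to0$ uniformly on $Z$, the claim follows from \eqref{eqn_theta}.

\medskip
\paragraph{Claim 2:} If the normals into $U_n$ point toward increasing $t$, then $H_+\ge0$ almost everywhere on $Z$. Otherwise $H_-\le0$ almost everywhere on $Z$.

Proof: Consider the first case, and let $0\le f\in C_c^\infty(D)$. Apply \eqref{eqn_onesided} to $E=\{u_n<t<u_n+\epsilon f\}$ and let $n\to\infty$. For small $\epsilon>0$, we find that the $G$-area of the graph of $u+\epsilon f$ is at least that of the graph of $u$.

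With $G=dt^2+\gamma_t$, the area integrand is
\[
F(x,t,P)=\sqrt{\det\gamma_t}\,\sqrt{1+|P|^2_{\gamma_t}} .
\]
It is Lipschitz in $t$ and has a right derivative $\partial_t^+F$ everywhere. The vector field $F_P(x,u,Du)$ is of class $W^{1,q}$. Dominated convergence and integration by parts give
\[
0\le\int_D\Big(\partial_t^+F(x,u,Du)-\partial_i\big[F_{P_i}(x,u,Du)\big]\Big)f\,dx .
\]
The integrand vanishes off $Z$, where the graph is minimal. Almost everywhere on $Z$, the field $F_P(x,u,Du)$ vanishes, and so do its weak derivatives. What remains is $0\le\int_ZH_+f\,dA$, which proves the first case. In the second case, using $u-\epsilon f$ and the left derivative gives $0\le-\int_ZH_-f\,dA$.

\medskip
Claims 1 and 2 show that $S$ is a horizon.

Now suppose that $U_n\cap\Omega=\emptyset$. Then $S\subset M$, so $u\ge0$ and $Du(x_0)=0$ at each $x_0\in Z$. We show that the first case of Claim 2 occurs. If not, apply \eqref{eqn_onesided} to
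\[
E=\{|x-x_0|<\rho,\ -\delta<t<u_n(x)\}.
\]
Only the lateral part of $\partial E$ with $t>0$ can meet $U_n$. Letting $n\to\infty$ gives
\[
\rho^2\le C\rho\sup_{|x-x_0|\le\rho}u=o(\rho^2),
\]
which is false for small $\rho$.

Thus $H_+=0$ almost everywhere on $Z$. So $u$ is a $W^{2,q}$ solution of the minimal surface equation of the smooth metric $g_+$, and it is smooth by elliptic regularity. Every path from $\Sigma$ to infinity meets each $\partial U_n$ inside $\{r\le r_0\}$, so it meets $S$.
\end{proof}

\subsection{The proof of Theorem \ref{thm_main}}
Take $\hat g=G_n|_M$ with $n$ large. Proposition \ref{prop_approx} gives (i)--(iii).

If $G_n$ violates $\NB$ for infinitely many $n$, then $\partial U_n\ne\emptyset$ for those $n$, and $G$ has a horizon by Proposition \ref{prop_limit}. If $G_n$ violates $\Nsur$ for infinitely many $n$, then $U_n\cap\Omega=\emptyset$ for those $n$, and the same proposition gives a surrounding minimal surface for $g_+$. This proves (iv). \qed

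\section{Removing horizons}\label{sec_remove}

To prove Theorem \ref{thm_remove} we cut along a mean-convex sphere just outside each boundary component and attach a ball foliated by mean-convex spheres. Mean curvature flow from infinity will exclude minimal surfaces that cross the cut.

\subsection{Caps}

\begin{definition}
A \emph{cap} is a compact Riemannian 3-ball with $R>0$ in which the complement of one interior point is foliated by outward mean-convex spheres, starting at the boundary and shrinking to that point.
\end{definition}

Let $\gamma$ be a metric on $S^2$ with $\lambda:=\lambda_1(-\Delta+K)>0$, and let $u>0$ be the first eigenfunction, with $\max u=1$. By \cite[Lemma 1.2]{MS}, $\gamma$ is joined to a round metric by a smooth path along which $\lambda_1(-\Delta+K)>0$ and the area form is constant. We traverse this path slowly, as a family $\gamma_s$, $s\in\R$, that equals $\gamma$ for $s\le0$ and is a fixed round metric for $s\ge\Lambda$. Let $\lambda(s)$ be the first eigenvalue for $\gamma_s$, and let $u_s>0$ be the first eigenfunction with the same $L^2$ norm as $u$.

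For a constant $\rho\in[\frac12,1]$, the metric
\begin{equation}\label{eqn_cyl}
u_s^2\,ds^2+\rho^2\gamma_s
\end{equation}
has minimal slices and scalar curvature $2\rho^{-2}\lambda(s)+O(\Lambda^{-2})$, as in \cite[Lemma 1.3]{MS}. We fix $\Lambda$ so that this has a positive lower bound. The \emph{cylinder over $\gamma$} is \eqref{eqn_cyl} with $\rho=1$ and $s\ge0$.

\begin{lemma}\label{lemma_cap}
Let $\gamma$, $\lambda$, and $u$ be as above.
\begin{enumerate}
\item[(a)] If $c>0$ and $5c^2<\lambda\min u^2$, there is a cap with boundary metric $\gamma$ and boundary mean curvature at least $2c$.
\item[(b)] Let $\gamma^\tau$ be a smooth family of metrics with $\gamma^0=\gamma$. For small $\tau>0$ there are caps with boundary metric $\gamma^\tau$ and boundary mean curvature at least $\sqrt\tau$. As $\tau\to0$, they converge smoothly on compact sets to the cylinder over $\gamma$.
\end{enumerate}
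\end{lemma}

\begin{proof}
Let $\rho(s)=\frac12(1+e^{-2cs})$. We first construct metrics on $S^2\times[0,\infty)$ and then close them up.

For (a), take $u_{s-s_1}^2ds^2+\rho(s)^2\gamma_{s-s_1}$ with $s_1$ large. The slices have mean curvature $2|\rho'|/(\rho u_{s-s_1})>0$ in the direction $-\partial_s$, and this is at least $2c$ at $s=0$. For $s\le s_1$,
\[
\rho^2R=2\lambda-u^{-2}\left(2\rho'^2+4\rho\rho''\right)\ge2\lambda-10c^2u^{-2}>0 .
\]
For $s\ge s_1$ the function $\rho$ is $C^2$-close to $\frac12$, so $R>0$ by comparison with \eqref{eqn_cyl}.

For (b), take $c=\sqrt\tau$ and the metric
\[
u_s^2\,ds^2+\rho(s)^2\big(\gamma_s+\chi(s)(\gamma^\tau-\gamma)\big),
\]
where $\chi$ is supported in $[0,1]$ and $\chi(0)=1$. The derivatives of $\rho$ are $O(\sqrt\tau)$, so $R>0$ for small $\tau$. The slices have mean curvature $2|\rho'|/(\rho u_s)$, up to an error $O(\tau)$ supported in $\{s\le1\}$. This is positive, and at least $\sqrt\tau$ at $s=0$. The convergence is clear.

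In both cases the metric for large $s$ is $dy^2+f(y)^2g_{S^2}$, where $f'<0$ and $f$ converges with all derivatives to a constant $f_\infty>0$. Let $F:(-\infty,y_0]\to[0,f_\infty]$ be a standard concave ``torpedo'' profile. This means that $F=f_\infty$ for $y\le0$, that $F'<0$ for $y>0$, and that $dy^2+F^2g_{S^2}$ closes smoothly at $y_0$ and has $R>0$. Let $\chi_1$ be a nonincreasing cutoff equal to $1$ for $y\le y_0/3$ and to $0$ for $y\ge y_0/2$. Replace $f$ by
\[
F(y-y_1)+\chi_1(y-y_1)\big(f(y)-f_\infty\big).
\]
This function equals $f$ for $y\le y_1$ and has negative derivative. For large $y_1$ the resulting metric has $R>0$, so it is a cap. In (b) we let $y_1\to\infty$ as $\tau\to0$.
\end{proof}

\begin{lemma}\label{lemma_attach}
In the interior of a manifold with $R\ge0$, let $P$ be a compact shell foliated by outward mean-convex spheres. Let $\mathcal C$ be a cap whose boundary is isometric to the inner boundary of $P$ and has strictly larger mean curvature. Then Lemma \ref{lemma_glue}, applied in any sufficiently thin collar of $\partial\mathcal C$ in $\mathcal C$ with $\sigma$ small, makes $\mathcal C\cup P$ a smooth ball with $R\ge0$ that contains no minimal surface.
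\end{lemma}

\begin{proof}
Let $t$ be the distance inward from the common boundary. Take $g_a$ to be the original metric continued past $P$, and $g_b$ the metric of $\mathcal C$. In the direction $\partial_t$ we have $0>H^a>H^b$ at $t=0$.

Choose $\delta_1$ so that $H^a,H^b<0$ for $t\le\delta_1$. Choose an interior leaf $\Gamma$ of the cap such that the shell between $\partial\mathcal C$ and $\Gamma$ lies in $\{t<\delta_1\}$. Apply Lemma \ref{lemma_glue} on a collar $\{t\le\delta\}$ disjoint from $\Gamma$. By part (c) of that lemma, the level sets with $t\le\delta_1$ remain outward mean-convex.

A minimal surface cannot touch a mean-convex sphere from the inside. The leaves of $P$ therefore force any minimal surface in $\mathcal C\cup P$ into $\mathcal C$. The level sets of $t$ then force it inside $\Gamma$, and the remaining leaves of the cap force it into a point, which is impossible.
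\end{proof}

\subsection{The proof of Theorem \ref{thm_remove}}
We may assume that $\partial N\neq\emptyset$. Each component $S$ of $\partial N$ is a stable minimal sphere. For a small $\tau_1>0$, the surfaces $S_\tau$, $0\le\tau\le\tau_1$, of Lemma \ref{lemma_reduce} foliate a collar of $S$ and have mean curvature $h(\tau)\xi$. We take these collars to be disjoint and contained in $O\cap\{r<r_0\}$.

Since $N$ is an exterior region, $h\ne0$ on $(0,\tau_1]$. If $h$ were negative there, $S_\tau$ would have less area than $S$. So $h>0$ on $(0,\tau_1]$.

\medskip
\paragraph{Claim:} For a sequence $\tau\to0^+$, there is a cap whose boundary is isometric to $S_\tau$ and has strictly larger mean curvature.

Proof: Let $\beta_\tau$ be the normal speed of the foliation, so that $\beta_\tau\to\xi$ as $\tau\to0$. Differentiating $H=h\xi$ gives
\[
L_{S_\tau}\beta_\tau=h'\xi+O(h),
\]
where the error comes from the tangential part of the velocity. Since $\log h\to-\infty$ as $\tau\to0$, there is a sequence $\tau\to0$ along which $h'/h\to+\infty$. Far along this sequence, \eqref{eqn_L} gives
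\[
(-\Delta+K)\beta_\tau\ge L_{S_\tau}\beta_\tau\ge h\beta_\tau .
\]
Pairing with the first eigenfunction $u$ of $-\Delta+K$ on $S_\tau$ shows that $\lambda_1(-\Delta+K)\ge h$.

Normalize $\max u=1$. The metrics on $S_\tau$ converge smoothly, so $\min u$ stays bounded away from zero. Put $c=h\max\xi$, the maximum of the mean curvature of $S_\tau$. Then $5c^2=O(h^2)$ is eventually less than $h\min u^2$, and Lemma \ref{lemma_cap}(a) proves the claim.

\medskip
We now decide where to cut. Fill $\partial N$ with a union $B$ of closed balls and extend $g$ smoothly over $B$ in any way. Let $\cK_0$ be the compact set bounded by $\{r=r_0\}$, and let $\cK_t$ be its level set flow by mean curvature. We use two known facts.
\begin{itemize}
\item Since $\cK_0$ is mean-convex, the compact sets $\cK_t$ are nested, and $\cK_0\setminus\cK_t$ is the union of the sets $\partial\cK_{t'}$ with $t'<t$. In dimension three, $\cK_\infty=\bigcap_t\cK_t$ is empty or has as its boundary a smooth compact minimal surface \cite[Section 3 and Theorem 11.1]{Wh2}.
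\item The family $\partial\cK_t$ is a weak set flow, which is a local condition. A compact weak set flow that is initially disjoint from a minimal surface stays disjoint from it \cite{HW}.
\end{itemize}
The flow never reaches $\partial N$, so $B$ lies in the interior of every $\cK_t$. The minimal surface $\partial\cK_\infty$ thus lies in $N$, hence in $\partial N$, and so $\cK_\infty=B$. By compactness there is a time $t_1$ at which $\cK_{t_1}$ is contained in the union of $B$ and the collars.

In each collar, choose $\tau$ as in the claim and so small that the leaves up to $S_\tau$ lie in the interior of $\cK_{t_1}$. Replace the inside of $S_\tau$ by a cap, using Lemma \ref{lemma_attach} with $P$ the shell between $S_\tau$ and $S_{\tau_1}$. The resulting manifold $\tilde N$ is diffeomorphic to $\R^3$, has $R\ge0$, contains $N\setminus O$, and has the same end as $N$.

For $t\le t_1$, the sets $\partial\cK_t$ lie in the open set where nothing was changed. They therefore form a weak set flow in $\tilde N$. A minimal surface in $\tilde N$ lies in $\{r<r_0\}$, so it avoids all of these sets. Each of its components must then lie in one of the balls $\mathcal C\cup P$, which contradicts Lemma \ref{lemma_attach}. \qed

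\section{Equivalence of $m_B^{(1)},m_B^{(2)},m_B^{(3)}$ for no-horizon versions of $\cN$}\label{sec_equiv}

We now prove Theorem \ref{thm_equal}. Parts (a) and (b) follow quickly from the preceding sections. Part (c) needs a further argument, because the stable spheres to be removed may lie behind a horizon that crosses $\Omega$.

\subsection{The conditions $\NB$, $\NHI$, and $\Nsur$}

\begin{proof}[Proof of Theorem \ref{thm_equal}(a) and (b)]
Part (b) follows from \eqref{eqn_trivial} and Theorem \ref{thm_main}.

For (a), note that $\NB$ implies $\NHI$. All six numbers therefore lie between $m_B^{(3)}(\Omega;\NHI)$ and $m_B^{(1)}(\Omega;\NB)$. Let $(M,g_+)$ be a Type 3 extension satisfying $\NHI$, and take $G_n$ and $U_n$ as in section \ref{sec_main}.

Let $\Omega'$ be the union of $\Omega$ with a ray from $\Sigma$ to infinity that misses $\partial_0M$. If $\Omega\not\subset U_n$ for infinitely many $n$, then $\partial U_n$ meets $\Omega'$ for those $n$. By Proposition \ref{prop_limit} a horizon of $G$ meets $\Omega'$, contrary to $\NHI$.

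So for large $n$, the completion of $(U_n,G_n)$ is an exterior region containing $\Omega$ in its interior. Theorem \ref{thm_remove}, with $O$ disjoint from $\Omega$, turns it into a Type 1 extension satisfying $\NB$. Hence
\[
m_B^{(1)}(\Omega;\NB)\le \lim_{n\to\infty}m_{ADM}(G_n)= m_{ADM}(g_+).
\]
Taking the infimum over $g_+$ proves (a).
\end{proof}

\subsection{The condition $\Nst$}

\begin{lemma}\label{lemma_stable}
Let $\Omega$ be allowable, and let $(M,g)$ be a Type 1 extension that satisfies $\Nsur$ and has $R>0$ on $(M\setminus\Sigma)\cap\{r\le r_0\}$. Then $\Omega$ has a Type 1 extension with the same ADM mass that satisfies $\Nst$.
\end{lemma}

Before proving the lemma, we use it to finish the proof of Theorem \ref{thm_equal}.

\begin{proof}[Proof of Theorem \ref{thm_equal}(c)]
First, $\Nst$ implies $\Nsur$ (cf.\ \cite[Section 5(iv)]{Jau}). Indeed, suppose a minimal surface in $M$ surrounds $\Sigma$, and extend $g_+$ smoothly over $\Omega$ in any way. The boundary of the exterior then lies in $M$, consists of stable spheres, and separates $\Omega$ from infinity. Its components are embedded or doubly cover one-sided surfaces. The one-sided surfaces do not separate, so some component is embedded.

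By \eqref{eqn_trivial} it now suffices to show that $m_B^{(1)}(\Omega;\Nst)\le m_B^{(3)}(\Omega;\Nsur)$. Take a Type 3 extension satisfying $\Nsur$. By the proof of Theorem \ref{thm_main} and Proposition \ref{prop_approx}(c), the metrics $G_n$ satisfy the hypotheses of Lemma \ref{lemma_stable} for large $n$. Their masses converge to the mass of the given extension, and the inequality follows.
\end{proof}

Type 3 extensions and the conditions $\Nsur$ and $\Nst$ do not refer to the interior of $\Omega$, so we also obtain:

\begin{cor}
For extendable allowable regions, $m_B^{(1)}(\Omega;\Nsur)$ and $m_B^{(1)}(\Omega;\Nst)$ are determined by the induced metric and mean curvature of $\partial\Omega$.
\end{cor}

To prove Lemma \ref{lemma_stable}, we make the stable spheres nondegenerate by a finite-dimensional version of White's bumpy metric argument \cite{Wh1}. We then cap off a maximal disjoint family of them.

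\begin{proof}[Proof of Lemma \ref{lemma_stable}]
Let $\cS(g)$ be the set of stable minimal immersions $S^2\to M$, up to reparametrization, that are embeddings or double covers of embedded projective planes.

By a \emph{perturbation} we mean a $C^\infty$-small change of $g$ supported in a compact subset of $(M\setminus\Sigma)\cap\{r<r_0\}$. Sufficiently small perturbations preserve the mass and the hypotheses of the lemma. For $\Nsur$ this is \cite[Lemma 2.1]{AJ}; it also follows by applying Lemma \ref{lemma_compact} to the boundaries of the exteriors.

\medskip
\paragraph{Claim 1:} If perturbations $g_n$ converge smoothly to $g$ and $T_n\in\cS(g_n)$, then a subsequence of $T_n$ converges smoothly to a member of $\cS(g)$. In particular, $\cS(g)$ is compact.

Proof: Let $t$ be the distance to $\Sigma$. Since $H_->0$, the level sets of $t$ have mean curvature at least some $h_0>0$ on a collar $\{t\le2\delta\}$. For every 2-plane $\Pi$ there, $\tr_\Pi\nabla^2t\ge h_0-C|\nabla^\Pi t|^2$. So for $\mu\ge C$,
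\[
\tr_\Pi\nabla^2e^{\mu t}=\mu e^{\mu t}\big(\tr_\Pi\nabla^2t+\mu|\nabla^\Pi t|^2\big)\ge\mu h_0 .
\]
Cut off a multiple of $e^{\mu t}$ between $t=\delta$ and $t=2\delta$. Since $R$ has a positive lower bound on $\{t\ge\delta,\ r\le r_0\}$, we obtain a function $F$ supported in the collar and a constant $C_1$ with
\begin{equation}\label{eqn_area}
\tr_\Pi\nabla^2F+C_1R>1\qquad\text{on }M\cap\{r\le r_0\}.
\end{equation}
This inequality persists under small perturbations.

On a stable minimal sphere $T$, testing \eqref{eqn_L} with a constant gives $\int_TR\le8\pi$. The first term of \eqref{eqn_area} restricts to $\Delta_TF$, which integrates to zero. So $|T|\le8\pi C_1$, and Lemma \ref{lemma_compact} gives a smooth stable limit. By the maximum principle the limit covers an embedded surface, so it belongs to $\cS(g)$.

\medskip
\paragraph{Claim 2:} After a perturbation, $\cS(g)$ is finite and its members are strictly stable.

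Proof: Let $S\in\cS(g)$, and let $h(\tau,g')$ be as in Lemma \ref{lemma_reduce}. Since $H_->0$, no open piece of $S$ lies in $\Sigma$. We vary the metric by $e^{2\epsilon f}g$, with $f$ supported near a point of $S\setminus\Sigma$.

If $S$ is embedded, choose $f$ with $f=0$ on $S$ and $0\le\partial_\nu f\not\equiv0$. Then $\partial_\epsilon h=2\int\xi\,\partial_\nu f>0$ at $(0,g)$. In this case put $\tilde h=h$.

If $S$ is a double cover, the deck transformation $\iota$ preserves $\xi$ and reverses $\nu$. The functions $v$ and $-v\circ\iota$ have the same graph, so uniqueness in Lemma \ref{lemma_reduce} shows that $h$ is odd in $\tau$. Thus $\tilde h=h/\tau$ is smooth. Choose $f=\chi d^2$, where $d$ is the distance to the image of $S$ and $\chi\ge0$ is a bump function. Then $S$ stays minimal and $L$ changes by $4\epsilon\chi$. So $\partial_\epsilon\tilde h=4\int\chi\xi^2>0$ at $(0,g)$.

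In both cases the derivative of $\tilde h$ in the direction given by $f$ is nonzero for all $(\tau,g')$ near $(0,g)$. By Claim 1, finitely many of the corresponding neighborhoods of spheres cover $\cS(g')$ for all small perturbations $g'$. Call their data $f_j$, $h_j$, $\tilde h_j$, and put $g_z=\exp(2\sum z_jf_j)g$.

Each function $(\tau,z)\mapsto\tilde h_j(\tau,g_z)$ has nonzero $z_j$-derivative. By Sard's theorem, for almost every small $z$, all zeros of $\tilde h_j(\cdot,g_z)$ are simple and $\tilde h_j(0,g_z)\ne0$, for every $j$. All zeros of $h_j(\cdot,g_z)$ are then simple. So the members of $\cS(g_z)$ are strictly stable and isolated, and by compactness there are finitely many.

\medskip
\paragraph{Claim 3:} After a further perturbation, no member of $\cS(g)$ meets $\Sigma$.

Proof: By Claims 1 and 2, every member of $\cS(g')$ for a small perturbation $g'$ is strictly stable and is the unique continuation of a member of $\cS(g)$. Suppose $S\in\cS(g)$ meets $\Sigma$ at the image of $x_0\in S^2$. The contact is tangential.

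Vary the metric by $e^{2\epsilon f}g$, where $f$ vanishes on $S$ and its normal derivative is a bump supported near a point of $S\setminus\Sigma$ close to $x_0$. The continuation of $S$ in $N$ moves with normal speed $v$, where $Lv=-2\partial_\nu f$. The Green function of $L$ with pole at $x_0$ is positive, so $v(x_0)\ne0$ if $S$ is embedded. If $S$ is a double cover, the bump lifts to two bumps of opposite sign. The one close to $x_0$ dominates, because the Green function blows up there, and again $v(x_0)\ne0$.

For one sign of $\epsilon$, the continuation of $S$ therefore enters the interior of $\Omega$. This lowers the cardinality of $\cS$, so finitely many repetitions prove the claim.

\medskip
\paragraph{Completion of the proof:}
Choose a maximal subfamily of $\cS(g)$ with pairwise disjoint images. Cut $N$ along it, and let $V$ be the metric completion of the component containing $\Omega$. By $\Nsur$, $V$ contains the end.

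Each component of $\partial V$ is a strictly stable minimal sphere, so it has $\lambda_1(-\Delta+K)>0$ by \eqref{eqn_L}. Lemma \ref{lemma_reduce} foliates a collar of it by spheres $S_\tau$, $0\le\tau\le\tau_1$, whose mean curvature is $O(\tau)$ and is positive for $\tau>0$. We take these collars inside $\{r<r_0\}$ and disjoint from each other. Shrinking $\delta$, we also take them disjoint from $\Omega$ and from the support of $F$.

For small $\tau>0$, cut along each $S_\tau$ and attach the cap of Lemma \ref{lemma_cap}(b) by means of Lemma \ref{lemma_attach}. This is possible because the boundary of the cap has mean curvature at least $\sqrt\tau$. We obtain Type 1 extensions $M_\tau$ of the same mass. Let $N_0$ be $V$ with the cylinder over each boundary component attached.

We use Fermi coordinates along the cuts and take $\sigma=\sigma(\tau)$ small in Lemma \ref{lemma_glue}. On each compact subset of $N_0$, the metrics of $M_\tau\cup\Omega$ are then bounded in $C^1$. They converge uniformly as $\tau\to0$, and smoothly away from $\partial V$. By Lemma \ref{lemma_glue}(d), there is a $c_0>0$ such that, on any given compact subset of the collars and cylinders, $R\ge c_0$ for small $\tau$.

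Suppose that $M_\tau$ contains an embedded stable minimal sphere $T_\tau$ for a sequence $\tau\to0$. By Lemma \ref{lemma_attach}, $T_\tau$ is not contained in any of the balls bounded by the spheres $S_{\tau_1}$, so it meets a fixed compact subset of $V$. We have $\int_{T_\tau}R\le8\pi$ and $R\ge0$. Arguing as in Claim 1, the area of $T_\tau$ in any given compact subset of $N_0$ is eventually bounded by a constant independent of that subset. By the monotonicity formula, crossing a unit segment of a cylinder costs a fixed amount of area. Hence the $T_\tau$ stay in a fixed compact set. By Lemma \ref{lemma_compact}, a subsequence converges to an immersed sphere $T$, which is smooth and minimal away from $\partial V$.

If $T$ misses the closed cylinders, it is a member of $\cS(g)$ disjoint from the chosen family. This contradicts maximality.

Otherwise, let $s_*\ge0$ be the maximum of $s$ on the part of $T$ in a cylinder that it meets. If $s_*>0$, then $T$ touches the minimal slice $\{s=s_*\}$ from one side. If $s_*=0$, then near a contact point $T$ is a $W^{2,q}$ graph over $\partial V$ lying in $V$. The first two derivatives of the graph function vanish almost everywhere on the contact set, and $\partial V$ is minimal. So the graph solves the minimal surface equation of $V$ almost everywhere and is smooth.

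In either case, the strong maximum principle and connectedness show that the image of $T$ is the slice $\{s=s_*\}$. Then $T_\tau$ lies in a ball bounded by some $S_{\tau_1}$ for small $\tau$, a contradiction. So $M_\tau$ satisfies $\Nst$ for all small $\tau$.
\end{proof}

\section*{Appendix: stable minimal surfaces in uniformly Lipschitz metrics}

The curvature of the metrics from Lemma \ref{lemma_glue} is unbounded as $\sigma\to0$, so the usual curvature estimate for stable surfaces does not apply to them. The standard blow-up argument still works if stability is written in the form \eqref{eqn_L}, a rearrangement due to Schoen and Yau.

\begin{lemma}\label{lemma_compact}
Let $G_n$ be smooth metrics on a neighborhood of a compact set $Q$ in a 3-manifold. Assume they are bounded in $C^1$ and converge uniformly to a Riemannian metric. Let $S_n$ be closed, two-sided, stable $G_n$-minimal surfaces immersed in $Q$, with bounded area and with $R(G_n)\ge0$ along $S_n$.

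Then a subsequence converges in $C^1$, after reparametrization, to an immersion of a closed surface. The local graph functions converge weakly in $W^{2,q}$ for all $q<\infty$. They converge smoothly in any open set on which $G_n$ converges smoothly.
\end{lemma}

\begin{proof}
Embed a neighborhood of $Q$ in a Euclidean space, which we use to measure distances and compare tangent planes. Let $\ell_n$ be the largest number in $(0,1]$ such that the tangent planes of $S_n$ at points of intrinsic distance at most $\ell_n$ differ by at most $\frac1{100}$.

Near each of its points, in suitable coordinates, $S_n$ is a graph with bounded gradient over a disc of radius comparable to $\ell_n$. After rescaling by $\ell_n^{-1}$, the graph function satisfies
\begin{equation}\label{eqn_graph}
a^{ij}(x,u,Du)\,\partial_i\partial_ju=O(\ell_n),
\end{equation}
where the coefficients are uniformly elliptic and uniformly Lipschitz in their arguments. There are two independent variables, so \cite[Theorem 12.4]{GT} gives a uniform interior $C^{1,\alpha}$ bound. The coefficients are then uniformly H\"older as functions of $x$, and \cite[Theorem 9.11]{GT} gives uniform interior $W^{2,q}$ bounds.

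Suppose first that $\inf\ell_n>0$. By the area bound, $S_n$ is covered by a bounded number of such graphs. The usual patching argument \cite{La} gives the limit immersion, and Schauder estimates give the last assertion.

It remains to rule out a subsequence with $\ell_n\to0$. In that case there are points $x_n,y_n\in S_n$, at distance at most $\ell_n$, whose tangent planes differ by exactly $\frac1{100}$. Rescale by $\ell_n^{-1}$ about $x_n$. The ambient metrics converge in $C^1$ to a flat metric. By the estimates above, a subsequence of the surfaces converges in the pointed $C^1$ sense to a complete, connected, two-sided immersed surface $S_\infty$ in $\R^3$. It is minimal by \eqref{eqn_graph}, hence smooth, and it is not a plane.

Over a compact domain in $S_\infty$, the rescaled surfaces are normal graphs of functions that tend to $0$ in $C^1$ and weakly in $W^{2,q}$. These graphs are stable, because a positive first eigenfunction on $S_n$ pulls back to a positive supersolution. By \eqref{eqn_L} and $R\ge0$, every smooth $f$ supported in the domain satisfies
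\begin{equation}\label{eqn_stab}
\frac12\int|A_n|^2f^2\,dA_n\le\int\big(|\nabla f|^2+K_nf^2\big)\,dA_n .
\end{equation}
The second fundamental forms converge weakly in $L^2$, so the left side is lower semicontinuous. The induced metrics converge uniformly and weakly in $W^{1,q}$. Locally, $K_n\,dA_n$ is the exterior derivative of a connection form. That form is linear in the first derivatives of the metric, with coefficients depending continuously on the metric. Hence $K_n\,dA_n\to K\,dA$ as distributions, and \eqref{eqn_stab} passes to the limit.

On $S_\infty$ we have $K=-\frac12|A|^2$, so $\int|A|^2f^2\le\int|\nabla f|^2$ for all compactly supported $f$. A complete two-sided stable minimal surface in $\R^3$ is a plane \cite{FS}, which is a contradiction.
\end{proof}

\end{document}
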